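\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\isom}{\cong}

\begin{document}

\title{Connected-homogeneous digraphs with more than one end: a proof without structure trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification, due to Hamann and Hundertmark, of the connected-homogeneous digraphs of arbitrary cardinality with more than one end. It uses neither structure trees nor any other classification theorem.
\end{abstract}

\section{Introduction}

A graph or digraph is \emph{homogeneous} when all isomorphisms between its finite induced subgraphs are restrictions of automorphisms. When this is asked of connected subgraphs only, it is \emph{connected-homogeneous}, or \emph{C-homogeneous}. The connected C-homogeneous digraphs were determined in three stages:
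\begin{itemize}
\item Gray and M\"oller \cite{GMo} studied the locally finite ones with more than one end, and found all the locally finite examples;
\item Hamann and Hundertmark \cite{HH} classified those with more than one end, in every cardinality;
\item Hamann \cite{H1,H2} settled the remaining countable cases.
\end{itemize}
This paper reproves the second result. The complete list is Theorem~\ref{thm_main}, and the main theorem of \cite{HH} is Corollary~\ref{cor_main}. (Numbered references to \cite{HH} are to the arXiv version of April 2010.)

The proof in \cite{HH}, like the account in \cite{H3}, rests on the structure trees of Dunwoody and Kr\"on \cite{DK}. It also draws on the classifications of homogeneous bipartite graphs \cite{GGK} and of C-homogeneous graphs with more than one end \cite{HP}, and on several arguments from \cite{GMo}. None of these is needed here. Three observations take their place.

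First, separators need not be nested. It is enough to look at minimal wings at a single vertex, and these give a dichotomy at once (Lemma~\ref{lem_dichotomy}). Second, one argument about a shortest cycle (Lemma~\ref{lem_walks}) produces both exceptional families $M(\kappa,m)$ and $M'(2m)$ and rules out the other complete bipartite and generic candidates. Third, the listed digraphs can be shown to be C-homogeneous one vertex at a time, which takes a few lines for each family.

\medskip

Following \cite{HH}, a C-homogeneous digraph has \emph{Type~I} if it remains C-homogeneous when the directions are forgotten, and \emph{Type~II} if not. The two alternatives of our dichotomy turn out to be these two types. We also recover the fact that the digraphs of Type~II with more than one end are \emph{highly-arc-transitive}, that is, their automorphisms act transitively on the directed paths of each length.

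Several ideas are borrowed. Lemmas~\ref{lem_corner} and~\ref{lem_finite} are standard, see \cite{DK,TW}, and our minimal wings are a local variant of the atoms of Watkins and Mader \cite{W,Ma,JW}. Reachability digraphs come from Cameron, Praeger and Wormald \cite{CPW}, and the digraph they form is a version of the digraph of alternets, see for example \cite{DW}. The choice of a shortest cycle uses Thomassen's three-path condition \cite{T}. The intermediate statements of Sections~\ref{sec_local} to~\ref{sec_bipartite} mostly have counterparts in \cite{GMo,HH}. From \cite{HH} we also take the ideas of counting the separators between two neighbors of a vertex and of exchanging the last vertex of an induced path. Further debts are noted where they occur.

\section{Basics}

\subsection{Digraphs}

The edges of a digraph form an asymmetric relation, written $x\to y$. Walks, paths, cycles, distance, connectedness, blocks, rays and ends are those of the underlying graph. We identify a vertex set with the subdigraph it induces, and write $N^+(x)$, $N^-(x)$ and $N(x)$ for the sets of out-neighbors, in-neighbors and all neighbors of~$x$. For a set $X$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in~$X$. To \emph{fix} a set means to fix each of its vertices.

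A path of length $2$ is a \emph{$2$-arc} $x\to y\to z$, an \emph{out-fork} $x\leftarrow y\to z$, or an \emph{in-fork} $x\to y\leftarrow z$. A path or cycle is \emph{alternating} if it contains no $2$-arc. Two vertices outside a set $X$ are \emph{alike over $X$} if they have neighbors in $X$ and have the same in-neighbors and the same out-neighbors there.

\begin{lem}\label{lem_alike}
A vertex-transitive digraph is C-homogeneous if and only if, whenever $v$ and $v'$ are alike over a finite connected set $X$, some automorphism fixes $X$ and maps $v$ to~$v'$.
\end{lem}

\begin{proof}
Necessity is clear. Conversely, let $\varphi$ be an isomorphism defined on a finite connected set $Y$ with $|Y|\ge2$, and choose $y\in Y$ with $Y-y$ connected. By induction some automorphism $\alpha$ agrees with $\varphi$ on $Y-y$. Then $\alpha(y)$ and $\varphi(y)$ are alike over $\varphi(Y-y)$, and a second automorphism corrects the image of~$y$.
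\end{proof}

\subsection{Cuts}

Let $G$ be a connected graph or digraph with more than one end. Consider the partitions $(A,S,B)$ of its vertex set such that $S$ is finite, no edge joins $A$ to $B$, and each of $A$ and $B$ contains a ray. Let $k\ge1$ be the least possible size of~$S$. Such a partition with $|S|=k$ is a \emph{cut}, with \emph{separator} $S$ and \emph{wings} $A$ and~$B$.

By the minimality of $k$, every component $K$ of $G-S$ that contains a ray satisfies $N(K)=S$ and is itself a wing of a cut. In particular $N(A)=N(B)=S$, and every wing contains a connected wing with the same neighborhood.

\begin{lem}\label{lem_corner}
Let $(A,S,B)$ and $(A',S',B')$ be cuts. After interchanging $A'$ and $B'$ if necessary, $A\cap A'$ is a wing of a cut with separator $(S\cup S')\sm(B\cup B')$.
\end{lem}

\begin{proof}
A ray in a wing of one cut has a tail in a wing of the other. So after interchanging we may assume that both $A\cap A'$ and $B\cap B'$ contain rays. The set $T=(S\cup S')\sm(B\cup B')$ separates $A\cap A'$ from $B\cup B'$, and $T'=(S\cup S')\sm(A\cup A')$ separates $B\cap B'$ from $A\cup A'$. Hence $|T|,|T'|\ge k$. As $|T|+|T'|=|S|+|S'|=2k$, we have $|T|=k$.
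\end{proof}

\begin{lem}\label{lem_finite}
In any graph $H$, only finitely many sets of a given finite size $n$ are inclusion-minimal with the property of separating two given vertices $a,b$.
\end{lem}

\begin{proof}
We may assume that $n>0$ and that there is an $a$--$b$ path $P$. Each such set consists of an inner vertex $v$ of $P$ and a set of the same kind, of size $n-1$, in $H-v$. Apply induction.
\end{proof}

\subsection{Bipartite digraphs}

We regard a bipartite graph as a digraph by directing all edges from one side, the \emph{sources}, to the other, the \emph{sinks}. Its isomorphisms are required to preserve the sides, and homogeneity and C-homogeneity are meant in this sense. We write $C_{2m}$ for a cycle, $K_{\kappa,\lambda}$ for a complete bipartite graph, and $CP_\kappa$ for $K_{\kappa,\kappa}$ with a perfect matching deleted. Thus $C_4=K_{2,2}$ and $C_6=CP_3$. Cycles are C-homogeneous, and $K_{\kappa,\lambda}$ and $CP_\kappa$ are even homogeneous.

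A bipartite graph is \emph{generic} if, for any disjoint finite subsets $E,E'$ of either side, some vertex of the other side is adjacent to all of $E$ and to none of~$E'$. Both sides are then infinite, and by enlarging $E$ and $E'$ one finds infinitely many such vertices. So every finite bipartite graph can be embedded in it, vertex by vertex, as an induced subgraph.

\section{Local structure}\label{sec_local}

In Sections~\ref{sec_local}, \ref{sec_typeI}, \ref{sec_reach} and~\ref{sec_typeII}, up to Theorem~\ref{thm_main}, $D$ is a connected C-homogeneous digraph with more than one end. It is vertex- and edge-transitive, so every vertex has in- and out-neighbors and lies in a separator. Here and below, \emph{separator} means the separator of a cut.

A \emph{wing at $s$} is a wing $A$ with $s\in N(A)$. An inclusion-minimal wing at $s$ is an \emph{atom at~$s$}.

\begin{lem}\label{lem_atoms}
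\begin{enumerate}[\rm (i)]
\item Every wing at $s$ contains an atom at $s$.
\item An atom at $s$ lies inside one wing of every cut whose separator contains~$s$.
\item No separator contains two adjacent vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise there is an infinite sequence $A_1\supsetneq A_2\supsetneq\cdots$ of connected wings at~$s$. Let $K$ be a connected wing at $s$ inside the wing opposite to $A_1$, and let $b\in K\cap N(s)$. Given $n$, choose $a\in A_n\cap N(s)$. For $i\le n$, the component of $a$ in $D-N(A_i)$ is $A_i$, and that of $b$ contains~$K$. Both components have neighborhood $N(A_i)$. Hence $N(A_1),\dots,N(A_n)$ are distinct inclusion-minimal sets of size $k$ separating $a$ from~$b$. The number of such sets is finite by Lemma~\ref{lem_finite}, and by C-homogeneity it depends only on the orientation of the induced path $asb$. This is impossible for large~$n$.

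(ii) Let $A$ be the atom. By Lemma~\ref{lem_corner}, its intersection with one wing of the given cut is a wing at $s$, and so equals $A$.

(iii) An atom at $s$ contains a neighbor $a$ of $s$. By (ii), no separator contains both $s$ and~$a$. Now use edge-transitivity.
\end{proof}

Call a path $asb$ \emph{split} if $a$ and $b$ lie in different wings of some cut. The path is then induced, and $s$ lies in the separator. Whether an induced path of length $2$ is split depends only on whether it is a $2$-arc, an out-fork or an in-fork.

\begin{lem}\label{lem_subpath}
Let $P$ be a path joining two distinct vertices of a separator. Then $P$ has a subpath of length at least $2$ that joins two vertices of a separator and contains no split path.
\end{lem}

\begin{proof}
Take a minimal non-trivial subpath $Q$ of $P$ whose ends lie in the separator of some cut $(A,S,B)$. By Lemma~\ref{lem_atoms}(iii) it has inner vertices, and by minimality they lie in one wing, say~$A$. Suppose that a cut $(A',S',B')$ splits a subpath $uvw$ of~$Q$. By Lemma~\ref{lem_corner} and symmetry, we may assume that $u\in A'$ and that $A\cap A'$ is a wing with separator $T=(S\cup S')\sm(B\cup B')$. Then $v\in T$ and $u\in(A\cap A')\cup T$. Follow $Q$ from $v$ through $u$ to its end. That end is not in $A\cap A'$, so we meet $T$ a second time, contrary to the minimality of~$Q$.
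\end{proof}

\begin{lem}\label{lem_dichotomy}
Every induced $2$-arc is split, and one of the following holds.
\begin{enumerate}[\rm (I)]
\item Every induced path of length $2$ is split.
\item $D$ has no triangle, and all in- and out-degrees are at least $2$. For every cut and every $s$ in its separator, one wing contains $N^+(s)$ and the other contains $N^-(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(A,S,B)$ be a cut in which $A$ is an atom at~$s$. The vertex $s$ has neighbors in both wings and none in~$S$. So some in-neighbor and some out-neighbor of $s$ lie in different wings, and induced $2$-arcs are split.

Suppose that $D$ has a triangle. Every triangle contains a $2$-arc $x\to y\to z$. Any edge at $s$ is the image of $xy$ or $yz$ under an automorphism taking $y$ to~$s$, and the image of the triangle meets only one wing. Hence each wing contains an in-neighbor and an out-neighbor of~$s$, and (I) holds.

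Suppose next that $A$ contains only one neighbor $a$ of $s$, say with $s\to a$. Any other out-neighbor of $s$ lies in $B$, so all out-forks are split. Moreover $(A-a,\,S-s+a,\,B+s)$ is a cut. By Lemma~\ref{lem_atoms}(iii), any in-neighbor of $a$ other than $s$ lies in $A-a$. So all in-forks are split too, and again (I) holds.

In the remaining case $D$ has no triangle and every atom at $s$ contains two neighbors of~$s$. By Lemma~\ref{lem_atoms}(ii) these form with $s$ a path that is not split, hence a fork. Say $A$ contains two out-neighbors. Then no out-fork is split, so $N^+(s)\sub A$. An atom at $s$ inside $B$ therefore contains two in-neighbors, and no in-fork is split either. Together with Lemma~\ref{lem_atoms}(iii), this gives~(II).
\end{proof}

\section{C-homogeneous digraphs of Type I}\label{sec_typeI}

For a $2$-connected vertex-transitive digraph $K$ and a cardinal $\lambda\ge2$, let $X_\lambda(K)$ be the connected digraph whose blocks are copies of $K$ and in which each vertex belongs to exactly $\lambda$ blocks.

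\begin{thm}\label{thm_I}
If {\rm (I)} holds, then $D$ is a tree or $D\isom X_\lambda(T)$ for a homogeneous tournament $T$ with at least three vertices.
\end{thm}

\begin{proof}
An induced path between two vertices of a separator would contradict Lemma~\ref{lem_subpath}, so $k=1$. By (I), each vertex now separates any two of its neighbors that are non-adjacent. Hence the blocks of $D$ are tournaments. By edge-transitivity they are copies of a single tournament~$T$, and each vertex lies in the same number $\lambda\ge2$ of them.

If $|T|=2$, then $D$ is a tree. Otherwise consider an isomorphism between two finite subtournaments of a block, each with at least two vertices. It extends to an automorphism of $D$, which must preserve that block. In particular $T$ is edge-transitive. As $T$ contains a $2$-arc, the orbit of heads meets the orbit of tails, so $T$ is also vertex-transitive. Thus $T$ is homogeneous.
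\end{proof}

\section{Reachability digraphs}\label{sec_reach}

In this section we assume (II).

\begin{lem}\label{lem_directed}
Every directed path in $D$ is induced. In particular, $D$ is highly-arc-transitive.
\end{lem}

\begin{proof}
Suppose that $x_0\to x_1\to\dots\to x_n$ is a path with $n\ge2$ whose ends are adjacent. A separator containing $x_1$ separates $x_0$ from $x_2$, so it contains some $x_j$ with $j\ge3$. Since all $2$-arcs are split, the path $x_1\dots x_j$ contradicts Lemma~\ref{lem_subpath}.
\end{proof}

Consider the equivalence relation on the edges of $D$ generated by having a common head or a common tail. A class, together with the ends of its edges, is a \emph{reachability digraph}. Every alternating path lies in one. All reachability digraphs are isomorphic, and we write $\Delta(D)$ for their isomorphism type. Let $\Delta^+(v)$ be the one containing the edges that leave $v$, and $\Delta^-(v)$ the one containing the edges that enter~$v$.

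\begin{lem}\label{lem_reach}
A reachability digraph $\Delta$ meets exactly one wing of each cut. It is an induced subdigraph of $D$, and it is a connected C-homogeneous bipartite graph of minimum degree at least~$2$. Moreover $\Delta^+(v)\ne\Delta^-(v)$ for all~$v$.
\end{lem}

\begin{proof}
Each edge meets exactly one wing, by Lemma~\ref{lem_atoms}(iii). Two edges with a common head or a common tail meet the same wing, by~(II). This proves the first statement.

Applied to a cut with $v$ in its separator, it shows that $\Delta^+(v)$ contains no in-neighbor of $v$ and $\Delta^-(v)$ no out-neighbor. Hence these two digraphs differ, each vertex of $\Delta$ is a source or a sink of $\Delta$, and $\Delta$ is induced. An automorphism of $D$ that takes some source of $\Delta$ to a source of $\Delta$, or some sink to a sink, preserves~$\Delta$. So $\Delta$ inherits C-homogeneity.
\end{proof}

Let $R$ be the directed multigraph whose vertices are the reachability digraphs and whose edges are the vertices of $D$, where $v$ runs from $\Delta^-(v)$ to $\Delta^+(v)$. Then $R$ is connected, edge-transitive and loopless. Two edges with the same ends count as a cycle of~$R$. A cut $(A,S,B)$ divides the vertices of $R$ according to the wing they meet, and the edges between the two classes are precisely the elements of~$S$. So \emph{every separator of $D$ is an edge cut of~$R$}.

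\section{C-homogeneous bipartite graphs}\label{sec_bipartite}

The next theorem is \cite[Theorem~6.4]{HH} in the case we need, and for locally finite graphs it is due to Gray and M\"oller \cite{GMo}. The last paragraph of the proof follows \cite{HH}.

\begin{thm}\label{thm_bipartite}
A connected C-homogeneous bipartite graph $G$ of minimum degree at least $2$ is a tree, a cycle, a complete bipartite graph, a $CP_\kappa$ with $\kappa\ge3$, or a homogeneous generic bipartite graph.
\end{thm}

\begin{proof}
Suppose first that $G$ has no $4$-cycle and is neither a tree nor a cycle. Take a shortest cycle $C=v_0\dots v_{2m-1}$, labeled so that $v_0$ has a neighbor $u\notin C$. This $u$ has no other neighbor on $C$, since $m+2<2m$. The induced paths $uv_0\dots v_{2m-3}$ and $v_{2m-1}v_0\dots v_{2m-3}$ are isomorphic, so $u$ and $v_{2m-3}$ have a common neighbor~$w$, and $w\notin C$. This creates a $6$-cycle, so $m=3$. Now $v_3$ has degree at least $3$, and hence so does $u$, which is on the same side. Let $w'\ne v_0,w$ be a neighbor of~$u$. As there is no $4$-cycle, $w$ and $w'$ are alike over $C-v_3+u$. An automorphism fixing this set also fixes $v_3$, the only common neighbor of $v_2$ and~$v_4$. So $uwv_3w'$ is a $4$-cycle, a contradiction.

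We may therefore assume that $G$ has a $4$-cycle. For $x,z$ at distance $2$, the cardinals
\[\mu=|N(x)\cap N(z)|\ge2\qquad\text{and}\qquad\nu=|N(x)\sm N(z)|\]
depend only on the side containing $x$. If $\nu=0$ on some side, then $G$ is complete bipartite by connectedness. Note that, since stars are connected, every bijection between finite subsets of $N(x)$ extends to an automorphism fixing~$x$.

Suppose that $\nu=1$ on a side $U$, and let $x\in U$. Each $z$ at distance $2$ from $x$ has $N(z)=N(x)-a_z+b_z$ with $a_z\in N(x)$ and $b_z\notin N(x)$, and every vertex of $N(x)$ occurs as some~$a_z$. Since $|N(x)|\ge3$, any two such vertices $z,z'$ have a common neighbor. By connectedness, any two vertices of $U$ are thus at distance~$2$. If $a_z\ne a_{z'}$, then $N(z)\sm N(z')=\{a_{z'}\}$, which forces $b_z=b_{z'}$. So all $b_z$ equal one vertex $b$, and the other side is $N(x)+b$. Each of its vertices is missed by exactly one vertex of $U$, and $G\isom CP_\kappa$.

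Now let $\nu\ge2$ on both sides. Take any $x,z$ at distance $2$ and put $F=N(x)\cap N(z)$. Suppose that $F$ or $N(x)\sm F$ is finite. Choose distinct $a_1,a_2\in F$ and distinct $b_1,b_2\in N(x)\sm F$. Automorphisms fixing $x$ provide vertices $z_1,z_2$ whose neighborhoods in $N(x)$ are $F-a_1+b_1$ and $F-a_1-a_2+b_1+b_2$. Then $z_1$ and $z_2$ are alike over the path $za_1xb_1$. But $z_1$ misses one common neighbor of $x$ and $z$, while $z_2$ misses two, a contradiction.

Hence $\mu$ and $\nu$ are infinite on both sides. For every $x$ and all disjoint finite $E,E'\sub N(x)$, some $z\ne x$ is then adjacent to all of $E$ and to none of~$E'$. For an edge $xy$, apply this with $y\in E$, and also with the roles of $x$ and $y$ reversed. It follows that $\Omega=(N(x)-y)\cup(N(y)-x)$ is generic.

Every finite subset of $G$ lies in a finite connected set, which has a copy in $\Omega$ and so can be moved into $\Omega$ by an automorphism. Thus $G$ is generic. Finally, let $\varphi\colon X\to Y$ be an isomorphism between finite induced subgraphs. Add to $X$ a new source adjacent to all its sinks, then a new sink adjacent to all the sources, and do the same for~$Y$. This extends $\varphi$ to connected subgraphs, and hence to an automorphism. So $G$ is homogeneous.
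\end{proof}

\section{C-homogeneous digraphs of Type II}\label{sec_typeII}

We begin with the remaining digraphs of the list.
\begin{itemize}
\item For a $2$-connected edge-transitive bipartite digraph $\Delta$, the connected digraph $DL(\Delta)$ has copies of $\Delta$ as its blocks, and each vertex is a source of one block, a sink of another, and in no further block \cite{CPW}.
\item For finite $n$, the two-ended digraph $Z_n$ has vertex set $\Z\times\{1,\dots,n\}$ and all edges $(i,a)\to(i+1,b)$.
\item For a cardinal $\kappa\ge3$ and an integer $m\ge2$, the vertices of $M(\kappa,m)$ are the edges of $X_\kappa(\vec C_m)$, where $\vec C_m$ is the directed $m$-cycle. (In this auxiliary object we allow $\vec C_2$, a pair of opposite edges.) We put $e\to f$ if the head of $e$ is the tail of $f$ and $e,f$ lie in different blocks.
\item For an integer $m\ge2$, the vertices of $M'(2m)$ are the edges of $DL(C_{2m})$, with $e\to f$ if the head of $e$ is the tail of~$f$.
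\end{itemize}
The last two definitions agree with those in \cite{HH}. The tree used there is the block-cutvertex tree of $X_\kappa(\vec C_m)$ or $DL(C_{2m})$, and the vertex subdividing its edge between a cycle $K$ and a vertex $p$ stands for the edge of $K$ that precedes $p$ in the cyclic order. The reachability digraphs of $DL(\Delta)$, $M(\kappa,m)$ and $M'(2m)$ are $\Delta$, $CP_\kappa$ and $K_{2,2}$.

\medskip

Assume (II). If $R$ is a tree, then no cycle of $D$ contains a $2$-arc, since it would give a closed walk in $R$ using some edge exactly once. By Theorem~\ref{thm_bipartite}, $\Delta(D)$ is a tree or $2$-connected. So in this case
\begin{equation}\label{eq_DL}
D\text{ is a tree}\quad\text{or}\quad D\isom DL(\Delta(D)).
\end{equation}
From now until Theorem~\ref{thm_main} we assume that $R$ has a cycle. Being edge-transitive, $R$ then has no bridge, so $k\ge2$. The second half of the next proof adapts an argument from \cite[Lemma~7.5]{HH}.

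\begin{lem}\label{lem_diameter}
$\Delta(D)$ is complete bipartite, a $CP_\kappa$ with $\kappa\ge3$, or generic. In particular, any two vertices on the same side of a reachability digraph have a common neighbor in it.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_subpath}, some alternating path joins two vertices $s,t$ of a separator. These lie in a common reachability digraph~$\Delta$. By Theorem~\ref{thm_bipartite} we need only exclude that $\Delta$ is a tree or a cycle of length at least~$8$. Suppose that it is.

We may assume that $s$ and $t$ have distance at least $3$ in~$\Delta$. Indeed, they are not adjacent, so suppose that, say, $s\to a\leftarrow t$. By Lemma~\ref{lem_atoms} and (II), exactly one atom $A$ at $s$ contains $N^+(s)$, and $t\notin A$. Hence $t\in N(A)$. The stabilizer of $s$ preserves $A$, so the separator $N(A)$ contains every vertex at distance $2$ from $s$ in~$\Delta$. Two of these have distance $4$ in $\Delta$, and we use them instead.

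Let $Q$ be an induced $s$--$t$ path whose interior lies in the wing that $\Delta$ avoids, and let $P$ be a shortest $s$--$t$ path in~$\Delta$. In $\Delta$ choose a neighbor $a$ of $s$ on $P$, a neighbor $a'$ of $s$ off $P$, and a neighbor $c$ of $t$ off~$P$. Given the shape of $\Delta$, both $aQc$ and $a'Qc$ are induced paths. So some automorphism fixes $Q+c$ and maps $a$ to~$a'$, and it preserves~$\Delta$. But an automorphism of a tree that fixes $s$ and $t$ fixes $P$, and an automorphism of a cycle that fixes $t$ and $c$ is trivial.
\end{proof}

\begin{lem}\label{lem_parallel}
If two edges of $R$ have the same tail and the same head, then $D\isom Z_n$ for some $n\ge2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_diameter}, these two vertices of $D$ are the ends of both an in-fork and an out-fork. By C-homogeneity, the ends of every fork have this property. So, again by Lemma~\ref{lem_diameter}, the sinks of any reachability digraph are exactly the sources of another. Hence $D$ is the union of reachability digraphs $\Delta_i$, $i\in\Z$, with source set $V_i$ and sink set $V_{i+1}$.

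As separators are edge cuts of $R$, a separator meeting $V_i$ contains it. So the $V_i$ have a common finite size $n\ge2$. Since $D$ is infinite, the sequence is not periodic and the $V_i$ are disjoint. If $\Delta(D)$ were $CP_n$, the ends of some $2$-arcs would have $n-1$ common neighbors and those of others $n-2$. Thus $\Delta(D)\isom K_{n,n}$ and $D\isom Z_n$.
\end{proof}

We may now assume that
\begin{equation}\label{eq_simple}
\text{each vertex $v$ is determined by the pair $(\Delta^-(v),\Delta^+(v))$.}
\end{equation}
Then \emph{every $4$-cycle of $D$ is alternating}. Indeed, by Lemma~\ref{lem_directed} any other $4$-cycle would consist of two $2$-arcs with the same start and the same end, and their middle vertices would violate~\eqref{eq_simple}.

In a reachability digraph isomorphic to $CP_\kappa$, the \emph{mate} of a vertex is its non-neighbor on the other side. In one isomorphic to $K_{2,2}$, it is the other vertex on its own side. In all other cases there are no mates. Call a vertex set $F$ \emph{closed} if each $v\in F$ has a mate in $\Delta^+(v)$ and a mate in $\Delta^-(v)$, and both lie in~$F$. Being mates is a symmetric relation, so the symmetric difference of two closed sets is closed.

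For a walk $W$, let $\partial W$ be the set of vertices that are the tail of an odd number of edges of $W$, counted with multiplicity. For a cycle, this is the set of middle vertices of its $2$-arcs. For a walk inside a reachability digraph $\Delta$, it is empty if the walk is closed, and otherwise consists of those ends that are sources of~$\Delta$.

\begin{lem}\label{lem_walks}
The set $\partial W$ is closed for every closed walk $W$.
\end{lem}

\begin{proof}
Let $C$ be a shortest counterexample. Suppose that two positions on $C$ are joined by a walk shorter than both parts into which they divide~$C$. Then $\partial C=\partial W_1\mathbin{\triangle}\partial W_2$ for two shorter closed walks $W_1,W_2$, which is impossible. Hence $C$ is a cycle, and distances along $C$ are distances in~$D$. It has length at least $5$, because there are no triangles and $4$-cycles are alternating. For the same reasons:
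\begin{quote}
$(*)$ If $v\notin C$ has two neighbors $p,q$ on $C$, then $C$ has a subpath $puq$, and the cycle $vpuq$ is alternating.
\end{quote}

The set $\partial C$ is not empty, and it has at least two vertices since $\Delta^+(v)\ne\Delta^-(v)$ for all~$v$. It divides $C$ into alternating paths, which we call \emph{segments}. Segments have length at most $3$. Otherwise Lemma~\ref{lem_diameter} would let us replace four edges by two in the same reachability digraph without changing $\partial C$. By Lemma~\ref{lem_directed}, some segment has length at least~$2$.

Let $J=xzw\dots$ be any segment of length at least $2$, and let $I=s\dots yx$ be the preceding one, where possibly $s=y$. Let $\Delta$ be the reachability digraph containing~$I$. An automorphism that fixes $s$ and $w$ preserves $\Delta$ and the reachability digraph containing~$J$. These are $\Delta^-(x)$ and $\Delta^+(x)$ in some order, so by \eqref{eq_simple}
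\begin{equation}\label{eq_fix}
\text{every automorphism that fixes $s$ and $w$ fixes $x$.}
\end{equation}
We claim that
\begin{equation}\label{eq_rigid}
\text{$x$ is the only vertex $x'\in\Delta$ for which $s\dots yx'$ is an induced path.}
\end{equation}
Let $x'\ne x$ be another. It is not on $C$, since the neighbor of $y$ on $C$ other than $x$ lies on $I$ or outside~$\Delta$. Suppose that $x'$ has a neighbor $q\ne y$ on the path $H=C-x-z$. By $(*)$, $H$ ends in $quy$ with $quyx'$ alternating. Then $quyx$ is alternating too, so $q\in I$, and $s\dots yx'$ is not induced. Hence there is no such $q$, and $x$ and $x'$ are alike over $H$. As $s,w\in H$, this contradicts~\eqref{eq_fix} and proves~\eqref{eq_rigid}.

Since $\Delta$ has minimum degree at least $2$, \eqref{eq_rigid} shows that $I$ has length at least~$2$. Going backwards around $C$, we find that all segments do. So \eqref{eq_fix} and \eqref{eq_rigid} apply to every segment~$I$.

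If $I$ has length $3$, then by \eqref{eq_rigid} exactly one neighbor of $y$ in $\Delta$ is non-adjacent to~$s$. So $\Delta$ is neither complete nor generic. Thus $\Delta\isom CP_\kappa$, and $s$ and $x$ are mates.

If $I=syx$ has length $2$, then by \eqref{eq_rigid} the only neighbors of $y$ in $\Delta$ are $s$ and~$x$. Let $y'\ne y$ be any other neighbor of $s$ in~$\Delta$. Since $s\in\partial C$, we have $y'\notin C$, and $(*)$ shows that $y'$ has no neighbor on $C$ besides $s$ and possibly~$x$. So $y$ and $y'$ are alike over the path $C-\{y,x,z\}$, and \eqref{eq_fix} implies that $y'$ is adjacent to~$x$. Thus every neighbor of $s$ in $\Delta$ is a neighbor of~$x$. By Lemma~\ref{lem_diameter}, $\Delta$ is complete bipartite, and $\{s,x\}$ is one of its sides. Then all segments have length $2$, and they join two sources and two sinks in turn. So both sides have size $2$, and again $s$ and $x$ are mates.

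Every segment therefore joins two mates. The two segments at a vertex $v\in\partial C$ lie in $\Delta^+(v)$ and $\Delta^-(v)$, so $\partial C$ is closed, a contradiction.
\end{proof}

\begin{thm}\label{thm_M}
If {\rm (II)} and \eqref{eq_simple} hold and $R$ has a cycle, then $D\isom M(\kappa,m)$ or $D\isom M'(2m)$.
\end{thm}

\begin{proof}
Let $Z$ be a cycle of $R$. Consecutive edges of $Z$ are vertices of a common reachability digraph, and we join them by a path in it. These paths form a closed walk $W$ in $D$ such that $\partial W$ is the edge set of~$Z$. By Lemma~\ref{lem_walks}, the two edges of $Z$ at any of its vertices $\Delta$ are mates in~$\Delta$. So mates exist, and $Z$ is determined by any one of its edges. By edge-transitivity, the blocks of $R$ are cycles of a common length, and the blocks at $\Delta$ correspond to the pairs of mates in~$\Delta$.

If $\Delta(D)\isom CP_\kappa$, then of two mates one enters and one leaves the vertex $\Delta$ of~$R$. Hence $R\isom X_\kappa(\vec C_m)$ for some $m\ge2$. A source and a sink of $\Delta$ are adjacent exactly when they lie in different blocks of $R$, so $D\isom M(\kappa,m)$.

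If $\Delta(D)\isom K_{2,2}$, then two mates both enter or both leave~$\Delta$. Hence the blocks of $R$ are alternating cycles, of length $2m\ge4$ by~\eqref{eq_simple}, and $R\isom DL(C_{2m})$. So $D\isom M'(2m)$.
\end{proof}

We now drop all standing assumptions and state the classification.

\begin{thm}\label{thm_main}
A connected digraph with more than one end is C-homogeneous if and only if it is isomorphic to one of the following:
\begin{enumerate}[\rm (1)]
\item a tree with constant in-degree and constant out-degree;
\item $X_\lambda(T)$, for a cardinal $\lambda\ge2$ and a homogeneous tournament $T$ with at least three vertices;
\item $Z_n$, for an integer $n\ge2$;
\item $DL(\Delta)$, where $\Delta$ is $CP_\kappa$ with $\kappa\ge3$, or $C_{2m}$ with $m\ge2$, or $K_{\kappa,\lambda}$ with $\kappa,\lambda\ge2$, or a homogeneous generic bipartite digraph;
\item $M(\kappa,m)$, for a cardinal $\kappa\ge3$ and an integer $m\ge2$;
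\item $M'(2m)$, for an integer $m\ge2$.
\end{enumerate}
The digraphs in {\rm (1)} and {\rm (2)} have Type~I. The others have Type~II and are highly-arc-transitive.
\end{thm}

\begin{proof}
The list is complete by Lemma~\ref{lem_dichotomy}. Case (I) is Theorem~\ref{thm_I}. Case (II) is covered by \eqref{eq_DL} with Theorem~\ref{thm_bipartite}, by Lemma~\ref{lem_parallel}, and by Theorem~\ref{thm_M}.

For the converse, let $H$ be a digraph as in (1), (2) or (4), or $X_\kappa(\vec C_m)$. Automorphisms of $H$ can be built outwards from one block, a block at a time, using the identity on any branch that need not move. This shows that $H$ is vertex- and edge-transitive and has the following two properties.
\begin{enumerate}[(a)]
\item An automorphism $\alpha$ of a block $K$ extends to an automorphism of $H$ that fixes each vertex whose nearest vertex in $K$ is fixed by~$\alpha$.
\item If distinct blocks $K,K'$ share a vertex $p$, then an isomorphism $K\to K'$ fixing $p$ extends to an automorphism of $H$ that fixes everything outside the two components of $H-p$ meeting $K$ and~$K'$.
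\end{enumerate}
In particular all the listed digraphs are vertex-transitive, and we may use Lemma~\ref{lem_alike}. Let $v\ne v'$ be alike over a finite connected set $X$, with a common neighbor $x\in X$. Each family is closed under reversing all edges, so we may assume that $x\to v$ and $x\to v'$.

\emph{Families {\rm (1), (2)} and {\rm (4)}.} Suppose that the edges $xv$ and $xv'$ lie in one block~$K$. Then $X\cap K$ is connected, and it contains the nearest vertex in $K$ of each vertex of~$X$. Since $K$ is C-homogeneous, one of its automorphisms fixes $X\cap K$ and maps $v$ to~$v'$, and we extend it by~(a). If the two edges lie in different blocks $K,K'$, then we are in (1) or (2), and these blocks are tournaments. Any further vertex of $X$ in $K\cup K'$ would be adjacent to just one of $v,v'$. So $X$ meets $K\cup K'$ only in $x$, and we apply~(b).

\emph{Family {\rm (3)}.} The transposition of $v$ and $v'$ is an automorphism.

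\emph{Family {\rm (5)}.} As edges of $H=X_\kappa(\vec C_m)$, both $v$ and $v'$ leave the head $p$ of $x$, in different blocks $K$ and~$K'$. The edge $\bar v$ of $K$ that enters $p$ satisfies $\bar v\to v'$ but not $\bar v\to v$. So $\bar v\notin X$, and likewise for~$K'$. Thus $X$ forms a connected subgraph of $H$ that contains $p$ but no edge of $K\cup K'$ at~$p$. By (b), an automorphism of $H$ fixes this subgraph and maps $v$ to~$v'$.

\emph{Family {\rm (6)}.} As edges of $H=DL(C_{2m})$, both $v$ and $v'$ leave the head $p$ of $x$, in the same block. Reflect that block at $p$ and extend by~(a). This maps $v$ to $v'$ and fixes the component of $p$ in $H-\{v,v'\}$, which contains all the edges in~$X$.

It remains to determine the types. Lemma~\ref{lem_alike} and the argument for (1) and (2) apply equally to the underlying graphs, so these digraphs have Type~I. Each of the others has a block that is not a tournament, and so satisfies~(II) by Theorem~\ref{thm_I}. Its underlying graph then has both split and unsplit induced paths of length~$2$. Cuts depend only on the underlying graph, so this graph is not C-homogeneous. Lemma~\ref{lem_directed} gives the last assertion.
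\end{proof}

Since $Z_n$ has two ends, we obtain \cite[Theorem~7.6]{HH}.

\begin{cor}\label{cor_main}
A connected digraph $D$ with infinitely many ends is C-homogeneous of Type~II if and only if it belongs to one of the families {\rm (4), (5)} and {\rm (6)}. In these cases $\Delta(D)$ is $\Delta$, $CP_\kappa$ and $K_{2,2}$, respectively.\qed
\end{cor}

\section{Final remarks}

As in \cite{HH}, the list is stated in terms of homogeneous tournaments and homogeneous generic bipartite graphs, and the proof never needs to know what these are. For countable digraphs the list can be made explicit. Lachlan \cite{L} showed that there are exactly four countable homogeneous tournaments with at least three vertices, of which only the directed triangle is finite. The countable generic bipartite graph is unique. For the uncountable ones, see~\cite{GGK}.

\begin{thebibliography}{99}

\bibitem{CPW} P.~J.~Cameron, C.~E.~Praeger and N.~C.~Wormald, Infinite highly arc transitive digraphs and universal covering digraphs, \emph{Combinatorica} 13 (1993), 377--396.

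\bibitem{DW} Z.~Ding and C.~X.~Wu, Generalizing Praeger--Xu graphs, arXiv:2610.35623.

\bibitem{DK} M.~J.~Dunwoody and B.~Kr\"on, Vertex cuts, \emph{J. Graph Theory} 80 (2015), 136--171.

\bibitem{GGK} M.~Goldstern, R.~Grossberg and M.~Kojman, Infinite homogeneous bipartite graphs with unequal sides, \emph{Discrete Math.} 149 (1996), 69--82.

\bibitem{GMo} R.~Gray and R.~G.~M\"oller, Locally-finite connected-homogeneous digraphs, \emph{Discrete Math.} 311 (2011), 1497--1517.

\bibitem{H1} M.~Hamann, The classification of finite and locally finite connected-homogeneous digraphs, arXiv:1101.2330.

\bibitem{H2} M.~Hamann, Countable connected-homogeneous digraphs, arXiv:1311.6016.

\bibitem{H3} M.~Hamann, \emph{Connected-homogeneous digraphs}, Habilitationsschrift, Universit\"at Hamburg, 2014.

\bibitem{HH} M.~Hamann and F.~Hundertmark, The classification of connected-homogeneous digraphs with more than one end, \emph{Trans. Amer. Math. Soc.} 365 (2013), 531--553; first version arXiv:1004.5273v1.

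\bibitem{HP} M.~Hamann and J.~Pott, Transitivity conditions in infinite graphs, \emph{Combinatorica} 32 (2012), 649--688.

\bibitem{JW} H.~A.~Jung and M.~E.~Watkins, On the connectivities of finite and infinite graphs, \emph{Monatsh. Math.} 83 (1977), 121--131.

\bibitem{L} A.~H.~Lachlan, Countable homogeneous tournaments, \emph{Trans. Amer. Math. Soc.} 284 (1984), 431--461.

\bibitem{Ma} W.~Mader, Eine Eigenschaft der Atome endlicher Graphen, \emph{Arch. Math.} 22 (1971), 333--336.

\bibitem{T} C.~Thomassen, Embeddings of graphs with no short noncontractible cycles, \emph{J. Combin. Theory Ser. B} 48 (1990), 155--177.

\bibitem{TW} C.~Thomassen and W.~Woess, Vertex-transitive graphs and accessibility, \emph{J. Combin. Theory Ser. B} 58 (1993), 248--268.

\bibitem{W} M.~E.~Watkins, Connectivity of transitive graphs, \emph{J. Combin. Theory} 8 (1970), 23--29.

\end{thebibliography}

\end{document}
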